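\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}

\title{On the matroid form of a conjecture of Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein conjectured that every colouring of the edges of $K_{n,n}$ with $n$ colours, each used $n$ times, has a rainbow matching of size $n-1$. This is false, but it is known to hold with $n-o(n)$ in place of $n-1$. We prove that the colouring can be replaced by an arbitrary matroid: if $E(K_{n,n})$ is a union of $n$ independent sets, then some matching of size $n-o(n)$ is independent. The topological method gives $\frac23n$ here. More generally, we show that the theorem of Frankl, R\"odl and Pippenger on matchings in hypergraphs with small codegrees remains true when the matching must be independent in a matroid. Nothing is assumed about how the matroid meets the vertices.
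\end{abstract}

\section{Introduction}

An \emph{equi-$n$-square} is an $n\times n$ array filled with $n$ symbols, each occurring $n$ times. A \emph{partial transversal} is a set of cells no two of which share a row, a column or a symbol. In 1975 Stein \cite{stein} proposed the following.

\begin{conjecture}\label{stein}
Every equi-$n$-square has a partial transversal of size $n-1$.
\end{conjecture}

For Latin squares of large order this was proved by Montgomery \cite{mont}. In general it is false, as Pokrovskiy and Sudakov \cite{ps} showed. On the positive side, Stein obtained about $(1-\frac1e)n$. Aharoni, Berger, Kotlar and Ziv \cite{abkz} reached $\frac23n-\frac12$ by a topological argument, and Anastos and Morris \cite{am} reached $(\frac34-o(1))n$. Finally, Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{cchmp} obtained $n-n^{1-\Omega(1)}$. They also constructed squares in which $\Omega(\sqrt n)$ symbols must be missed.

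The argument of \cite{abkz} hardly looks at the symbols. It bounds the connectivity of the matching complex of an arbitrary subgraph of $K_{n,n}$. Together with the matroidal Hall theorem of Aharoni and Berger \cite{ab}, it therefore gives about $\frac23n$ when distinctness of symbols is replaced by independence in any matroid whose ground set is a union of $n$ independent sets. The proof in \cite{cchmp}, by contrast, works with the number of occurrences of each symbol in each line. For matroids, the bound $n-\sqrt n$ is known under the Latin-type assumption that every row is independent \cite{akz}. In this paper we remove that assumption.

\begin{theorem}\label{matroidstein}
Let $M$ be a matroid on $E(K_{n,n})$ whose ground set is a union of $n$ independent sets. Then $K_{n,n}$ has a matching of size $n-o(n)$ that is independent in $M$.
\end{theorem}

This is a special case of Theorem \ref{main}, which applies to all hypergraphs with small codegrees. The result is qualitative. We do not improve the error term for equi-$n$-squares, and we do not settle the conjecture of \cite{cchmp} that this term is $O(\sqrt n)$.

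\section{Matchings that are independent in a matroid}

Hypergraphs are finite and may have repeated edges, and all edges are nonempty. Let $H=(V,E)$ be a hypergraph and $x\in\R_+^E$. Write $x(F)=\sum_{e\in F}x_e$ and $|x|=x(E)$, and put
\[
x[v]=\sum_{e\ni v}x_e,\qquad x[u,v]=\sum_{e\ni u,v}x_e\quad(u\ne v).
\]
We call $x$ a \emph{fractional matching} if $x[v]\le1$ for all $v$. The numbers $x[u,v]$ are its \emph{codegrees}.

The work of Frankl and R\"odl \cite{fr} and of Pippenger, in the form given by Kahn \cite{kahn}, says the following. If the edges have bounded size and the codegrees of a fractional matching $x$ are small, then there is a matching of size almost $|x|$. Rainbow matchings can be found by treating each colour as a new vertex, but only if each colour has small codegree with each vertex. This is the condition that fails in Stein's problem, where a symbol may fill a whole row.

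For a matroid $M$ on $E$ with rank function $r$, let
\[
P(M)=\{x\in\R_+^E:\ x(F)\le r(F)\text{ for all }F\subseteq E\}.
\]
An \emph{independent matching} is a matching of $H$ that is independent in $M$. Suppose that the edges have size at most $k$ and that $x\in P(M)$ is a fractional matching. The topological results of \cite{ab,abm} give an independent matching of size at least $|x|/k$. See \cite{abj} for a recent account of bounds of this kind. Our main result is that small codegrees remove the factor $k$, whatever the matroid.

\begin{theorem}\label{main}
For every $k$ and $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. Let $H=(V,E)$ be a hypergraph with edges of size at most $k$, and let $M$ be any matroid on $E$. Let $x\in P(M)$ be a fractional matching with codegrees at most $\delta$. Then for every $w\in\R_+^E$ there is an independent matching $T$ with
\[
w(T)\ge(1-\varepsilon)\,w\cdot x .
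\]
Equivalently, $(1-\varepsilon)x$ is a convex combination of independent matchings.
\end{theorem}

The two forms are equivalent by separation, since the family of independent matchings is closed under taking subsets.

\begin{corollary}\label{degrees}
For every $k$ and $\varepsilon\in(0,1)$ there is $\delta>0$ such that the following holds for every integer $D\ge1/\delta$. Let $H$ have edges of size at most $k$, with every vertex in at most $D$ edges and every pair of vertices in at most $\delta D$ edges. Let $M$ be a matroid in which $E$ is a union of $D$ independent sets. Then:
\begin{itemize}
\item[(a)] there is an independent matching of size at least $(1-\varepsilon)|E|/D$;
\item[(b)] $E$ has a fractional cover by independent matchings of total weight at most $D/(1-\varepsilon)$;
\item[(c)] there are $D$ disjoint independent matchings that together contain at least $(1-\varepsilon)|E|$ edges.
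\end{itemize}
\end{corollary}

\begin{proof}
For (a) and (b) take $x\equiv1/D$. For (c) form a hypergraph on $E\cup(V\times[D])$ with an edge $\{e\}\cup(e\times\{i\})$ for each $e\in E$ and $i\in[D]$. Give it the direct sum of $D$ copies of $M$ and the weights $x\equiv1/D$, and apply Theorem \ref{main} with $k+1$ in place of $k$.
\end{proof}

Part (a) contains Theorem \ref{matroidstein}. It also contains the analogous statements for all simple graphs of large maximum degree, and for arrays of any fixed dimension. The case $k=1$ of (c) contains Pokrovskiy's asymptotic form of Rota's basis conjecture \cite{pok}.

\begin{remark}
\noindent
\begin{itemize}
\item[(a)] A second matroid cannot be added. Take $N$ copies of each of the triples $000$, $011$, $101$, $110$, each with weight $1/(2N)$. Let the first two coordinates define two partition matroids. Regard each copy as an edge joining its third coordinate to a private vertex. The codegrees are $1/(2N)$ and $|x|=2$, but no two elements are compatible.
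\item[(b)] A direct application of the topological Hall theorem cannot prove Theorem \ref{matroidstein}. Let $n=2j$ with $j$ even, and let $F$ consist of the cells in the first $j$ rows or the first $j$ columns. It can be a union of $\frac34n$ colour classes. The cells $(i,i)$ and $(i,j+i)$, for $i\le j$, span a $(j-1)$-sphere in the matching complex of $F$. This sphere contains a maximal face, so it does not bound. The method therefore stops at $\frac34n$.
\end{itemize}
\end{remark}

We shall use the following standard facts, for which see \cite[Chapters 39--41 and 44]{sch}.

\begin{itemize}
\item[(M1)] $P(M)$ is the convex hull of the independent sets. Its points with $|x|=r(E)$ are the convex combinations of bases.
\item[(M2)] Let $M'$ be a random matroid on $E$ with rank function $r'$, and let $z\in\R_+^E$. One can choose $y\in P(M')$, depending on $M'$, so that $\E y\le z$ and $\E|y|=\min_F\big(\E r'(F)+z(E\setminus F)\big)$. (The expected rank defines a polymatroid, which is the average of the polytopes $P(M')$.)
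\item[(M3)] Let $y\in P(M)$. There are disjoint subsets $F_1,\dots,F_q$ of the support of $y$, with each $y(F_i)$ an integer, that describe the smallest face containing $y$. Its directions are the vectors on the support of $y$ that sum to zero on each $F_i$.
\item[(M4)] For disjoint bases $B,J$ there is a bijection $\pi:J\to B$ such that $B-\pi(f)+f$ is a base for each $f\in J$.
\item[(M5)] Let $B$ be a base, $Y\subseteq B$ and $X\cap B=\emptyset$. If there is exactly one bijection $\pi:X\to Y$ such that each $B-\pi(f)+f$ is a base, then $(B\setminus Y)\cup X$ is a base.
\end{itemize}

\section{A sampling tool}

We first put Theorem \ref{main} in a normal form.

\begin{theorem}\label{normal}
Fix $k\ge2$. Consider a sequence of instances $(H,M,x,w)$ with edges of size at most $k$, with $x\in P(M)$, $x[v]=1$ for all $v$, and $0\le w\le1$. Suppose that $n=|V|$ tends to infinity and the largest codegree $\delta$ tends to $0$. Then there are independent matchings $T$ with $w(T)\ge w\cdot x-o(n)$.
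\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{normal}]
Discard the edges with $w_ex_e=0$, and then the isolated vertices. Suppose first that $\eta\le w\le1$ for a fixed $\eta>0$.

Put $m_v=\lfloor1/x[v]\rfloor$, and take copies of the instance indexed by $\Omega=[N]\times\prod_v[m_v]$, with $N$ large. Give their union the direct sum matroid. Identify two copies of a vertex $v$ when their indices differ only in the coordinate $v$. Two distinct new vertices that lie in a common edge meet in just one copy, so the codegrees have not increased. Each new vertex has $x$-weight in $(\frac12,1]$, so the number $n$ of new vertices is at most $2k|\Omega||x|$. Raise these weights to $1$ by adding singleton edges that are coloops and have $w=0$.

Given $\gamma>0$, if $\delta$ is small and $N$ is large, then Theorem \ref{normal} gives an independent matching of weight at least
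\[
|\Omega|\,w\cdot x-\gamma n\ge(1-2k\gamma/\eta)\,|\Omega|\,w\cdot x.
\]
Its restriction to some copy is as required.

For general $w$, let $K=(k+1)/\varepsilon$ and $t=\lceil1/\varepsilon\rceil$. Classify the edges by $\lfloor\log_Kw_e\rfloor$, and discard the residue class modulo $t$ that contributes least to $w\cdot x$. The remaining edges fall into blocks. Weights within a block differ by a factor of at most $K^t$, and weights in different blocks differ by a factor of at least $K$. Apply the first case to each block, obtaining matchings $T_i$, and insert these in order of increasing edge weight. To make room for $T_i$ it suffices to delete $(k+1)|T_i|$ earlier edges, which costs at most $\varepsilon w(T_i)$. The result has weight at least $(1-\varepsilon)^3w\cdot x$, and we rescale $\varepsilon$.
\end{proof}

\begin{convention}
From now on we work with a sequence as in Theorem \ref{normal}, and put $W=w\cdot x$. A \emph{fixed} quantity does not vary along the sequence. Since $|x|\le n$, we may truncate $M$ to have rank at most $n$. For $p\in[0,1]^V$ we write $U\sim p$ if $U$ contains each vertex $v$ independently with probability $p_v$.
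\end{convention}

A \emph{pointed edge} is an edge with one of its vertices chosen as its \emph{centre}. Its other vertices are its \emph{leaves}. We extend $M$ and $w$ to pointed edges, making the pointed versions of an edge parallel. For a vector $y$ on the pointed edges, let $c(y)_v$ be the total $y$-weight of those with centre $v$. Let $l(y)_v$ be the total $y$-weight of those having $v$ as a leaf.

The matroid and the centres will be handled exactly, by exchanges, and the leaves will be handled by randomness. A similar division is made for colourings in \cite{cchmp}. For this to work, any sparse random set of vertices must be able to supply all the leaves. We now make this property precise.

For $c,l\in\R_+^V$, the \emph{error} of $y$ with respect to $(c,l)$ is
\[
\|c(y)-c\|_1+\|l(y)-l\|_1+\max(W-w\cdot y,0).
\]
Let $d(c,l)$ be the least error of a vector $y\in P(M)$. The function $d$ is convex and $1$-Lipschitz in the $\ell_1$ norm. When $\sigma>0$ and $\sigma l\le1$, put
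\[
D_\sigma(c,l)=\E\,d(c,\one_U/\sigma),\qquad U\sim\sigma l .
\]
A pair $(c,l)$ with uniformly bounded entries is \emph{robust} if $D_\sigma(c,l)=o(n)$ for every sufficiently small fixed $\sigma$. A random pair with uniformly bounded entries is \emph{robust on average} if $\E D_\sigma(c,l)=o(n)$ for every such $\sigma$.

\begin{observation}\label{basic}
\noindent
\begin{itemize}
\item[(a)] $D_\sigma$ is $1$-Lipschitz in the $\ell_1$ norm, and $d\le D_\sigma\le D_\tau$ for $\tau\le\sigma$.
\item[(b)] $D_\sigma\big(\frac{c+c'}2,\frac{l+l'}2\big)\le\frac12D_{\sigma/2}(c,l)+\frac12D_{\sigma/2}(c',l')$.
\item[(c)] There is $y\in P(M)$ with $c(y)\le c$, $l(y)\le l$ and error at most $(k+2)d(c,l)$.
\end{itemize}
\end{observation}

\begin{proof}
Part (a) follows from the monotone coupling of the random sets and Jensen's inequality. For (b), split $U\sim\sigma(l+l')/2$ at random into $U_1\sim\sigma l/2$ and $U_2\sim\sigma l'/2$, and use convexity. For (c), decrease the entries of a minimizer until the inequalities hold. The total decrease is at most $d(c,l)$, and each unit adds at most $k+1$ to the error.
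\end{proof}

Suppose that a random pair is robust on average. Then $\E D_\tau(c,l)=o(n)$ also for some $\tau$ tending slowly to $0$. By Markov's inequality and (a), there is an event of probability $1-o(1)$ such that any choice of outcomes from it is robust.

The first lemma is the usual contraction property of noise.

\begin{lemma}\label{noise}
Let $\pi_v$, $v\in V$, be independent random variables with values in $[0,\rho]$, where $\rho\le1$. Given $\pi$, let $U\sim\pi$. Then $\Var\E[g(U)\mid\pi]\le\rho\Var g(U)$ for every real function $g$.
\end{lemma}

\begin{proof}
Put $p=\E\pi$, so that $U\sim p$ unconditionally. Ignore the vertices with $p_v\in\{0,1\}$. Expand $g$ in the orthonormal basis of products of the functions $(\one_U(v)-p_v)/\sqrt{p_v(1-p_v)}$. Conditioning on $\pi$ replaces $\one_U(v)$ by $\pi_v$. The new products are still orthogonal, and $\Var\pi_v\le\rho p_v-p_v^2\le\rho p_v(1-p_v)$.
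\end{proof}

The second lemma shows that robustness survives perturbations whose coordinates are not independent. Call a random vector $\xi\in\R_+^V$ \emph{concentrated} if, for some fixed $b,K\ge1$, we have $\xi\le b$ and
\begin{equation}\label{conc}
\E\exp\big(a\cdot(\xi-\E\xi)\big)\le\exp\big(Kn\|a\|_\infty^2\big)\qquad\text{whenever }\|a\|_\infty\le1 .
\end{equation}

\begin{lemma}\label{transfer}
If $(c,l)$ is robust and $\xi$ is concentrated with mean $l$, then $(c,\xi)$ is robust on average.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Replace $\xi_v$ by $l_v$ wherever $l_v<\eta$. This preserves \eqref{conc} and changes $\E D_\sigma(c,\xi)$ by at most $2\eta n$.

Fix $\tau\le\sigma$, small in terms of $\eta,b,K$. Let $U_0\sim\tau l$, and given $\xi$ let $U\sim\tau\xi$. Let $\Lambda$ be the density of the law of $U$ with respect to that of $U_0$. With $\xi'$ an independent copy of $\xi$,
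\[
\E\Lambda(U_0)^2=\E\prod_{v:\,l_v\ge\eta}\left(1+\frac{\tau(\xi_v-l_v)(\xi'_v-l_v)}{l_v(1-\tau l_v)}\right)\le\exp\left(\frac{4Kb^2\tau^2n}{\eta^2}\right).
\]
Here we used $1+t\le e^t$ and applied \eqref{conc} for each value of $\xi'$.

Put $g(U)=d(c,\one_U/\tau)$. Adding a vertex to $U$ changes $g$ by at most $1/\tau$. So the vertex exposure martingale of $g(U_0)$ has increments at most $1/\tau$ and total conditional variance at most $bn/\tau$. By Bernstein's inequality for martingales,
\[
\Prob\big(g(U_0)\ge D_\tau(c,l)+\eta n\big)\le\exp\big(-\eta^2\tau n/(3b)\big).
\]
This exponent is linear in $\tau$, while the previous one is quadratic. For small $\tau$, the Cauchy--Schwarz inequality therefore gives $\Prob(g(U)\ge D_\tau(c,l)+\eta n)=o(1)$. Since $g=O(n)$ and $D_\tau(c,l)=o(n)$,
\[
\E D_\sigma(c,\xi)\le\E D_\tau(c,\xi)=\E g(U)\le\eta n+o(n).
\]
As $\eta$ was arbitrary, the lemma follows.
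\end{proof}

Theorem \ref{normal} follows from the next three propositions. The codegree assumption is used only in the first.

\begin{proposition}\label{orient}
There is a robust pair $(c,1-c)$ with $c\in[0,1]^V$.
\end{proposition}

\begin{proposition}\label{roles}
There is a partition $V=C\cup L$ such that $(\one_C,\one_L)$ is robust.
\end{proposition}

\begin{proposition}\label{dynamics}
If $V=C\cup L$ is a partition and $(\one_C,\one_L)$ is robust, then there is an independent matching of weight at least $W-o(n)$.
\end{proposition}

\section{Proof of Theorem \ref{normal}}

\subsection{Choosing the centres}

We begin by showing that the edges meeting a sparse random set span almost everything. In the next lemma the edges are not pointed.

\begin{lemma}\label{step}
Fix $\lambda,K\ge1$ and $\sigma\in(0,1)$. Let $z\in P(M)$ satisfy $z\le Kx$. Suppose that some edges are declared \emph{open}, and that two distinct vertices $u_e,v_e$ are marked in each open edge $e$. Let $U\sim\sigma$. Then there is $y=y(U)\in P(M)$ such that
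\[
\E y\le z,\qquad \E|y|\ge|z|-3n/\lambda-o(n),
\]
and
\[
y_e\le\begin{cases}\lambda z_e&\text{if $e$ is not open,}\\ \lambda z_e/\sigma&\text{if $e$ is open and $U$ meets $\{u_e,v_e\}$,}\\0&\text{otherwise.}\end{cases}
\]
The term $o(n)$ does not depend on $z$ or on the marking.
\end{lemma}

\begin{proof}
Put $s_e=\lambda z_e/\sigma$ for open edges and $s_e=\lambda z_e$ for the others. Let $S$ contain each edge with probability $\min(s_e,1)$, independently of the other edges and of $U$. Call an edge \emph{active} if it is not open or has a marked vertex in $U$. Let $S_U$ be the set of active edges of $S$. We claim that
\begin{equation}\label{span}
\E\,z(E\setminus\cl S_U)\le3n/\lambda+o(n).
\end{equation}

We start with the sampling argument of Karger \cite{karger}. At most $n$ edges $e\in S_U$ satisfy $e\notin\cl(S_U-e)$. Active edges with $s_e\ge1$ always lie in $S_U$. Hence, for each $U$,
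\[
\sum_{e\text{ active}}s_e\,\Prob(e\notin\cl S_U\mid U)\le n .
\]
So the edges that are not open contribute at most $n/\lambda$ to \eqref{span}. For the open edges, take expectations and keep only the event $u_e\in U$. This gives
\[
\sum_{e\text{ open}}z_e\,\Prob(e\notin\cl S_{U+u_e})\le n/\lambda,
\]
and the same holds with $v_e$. It remains to bound the weight of the open edges that are \emph{bad}, meaning that
\[
e\notin\cl S_U\qquad\text{and}\qquad e\in\cl S_{U+u_e}\cap\cl S_{U+v_e}.
\]

Condition on $S$ and fix a vertex $u$. Let $S^u$ be the set of open edges of $S$ in which $u$ is marked, and put
\[
g(U)=r(S_U\cup S^u)-r(S_U).
\]
Then $0\le g\le|S^u|$, and $g$ is nonincreasing by submodularity. Suppose that $e$ is bad, with $u_e=u$ and $v_e=v$. As $S_{U+v}$ spans $S_U+e$, submodularity gives
\[
g(U+v)\le r\big((S_U+e)\cup S^u\big)-r(S_U+e)=g(U)-1 .
\]
The probability that $e$ is bad is therefore at most
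\[
\E\big(g(U)-g(U+v)\big)=-\sigma^{-1}\Cov\big(g(U),\one_U(v)\big).
\]
Let $a_v$ be the $z$-weight of the open edges with $(u_e,v_e)=(u,v)$. Then $a_v\le K\delta$ and $\sum_va_v\le K$. By the Cauchy--Schwarz inequality, the expected weight of the bad edges with $u_e=u$ is at most
\[
\sigma^{-1}\Big|\Cov\Big(g(U),\sum_va_v\one_U(v)\Big)\Big|\le\sigma^{-1}|S^u|K\sqrt\delta .
\]
Since $\E|S^u|\le\lambda K/\sigma$, the expectation of the sum over $u$ is $o(n)$. This proves \eqref{span}.

We have $r(S_U)\ge z(\cl S_U)$. Applying \eqref{span} to the restriction of $z$ to a set $F$ thus gives
\[
\E\,r(F\cap S_U)\ge z(F)-3n/\lambda-o(n),
\]
uniformly in $F$. Use (M2) for the matroid in which the edges outside $S_U$ are made loops. It yields a vector of $P(M)$, supported on $S_U$, with the two required bounds on its mean. Its conditional expectation given $U$ is the desired $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orient}]
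Fix $\lambda\ge2$ and put $\sigma=\lambda^{-2k}$. Starting from $x$, apply Lemma \ref{step} $k-1$ times, each time to the previous output, with independent sets $U_1,\dots,U_{k-1}$. In round $j$, an edge is open if at least two of its vertices have not yet been declared leaves, and we mark two such vertices. If $U_j$ contains a marked vertex, we declare one such vertex a leaf. Otherwise the weight of the edge becomes $0$. At the end every edge of positive weight has become a pointed edge.

The union $U$ of the sets $U_j$ satisfies $U\sim\tau$ for some $\tau\le k\sigma$. Let $y(U)\in P(M)$ be the conditional expectation of the final vector given $U$. Let $f$ be a pointed version of $e$, with leaf set $L_f$. Then $y_f(U)=0$ unless $L_f\subseteq U$, and always
\[
y_f(U)\le K\tau^{-|L_f|}x_e,\qquad K=(k\lambda)^{k-1}.
\]
Put $\hat x=\E y$. The pointed versions of $e$ have total $\hat x$-weight at most $x_e$, and $|\hat x|\ge|x|-3kn/\lambda-o(n)$. Now let $\lambda$ tend to infinity so slowly that $|\hat x|=|x|-o(n)$. Note that $K^2\tau\to0$. With $c=c(\hat x)$ and $l=l(\hat x)$ we have
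\[
c+l\le1,\qquad\|1-c-l\|_1=o(n),\qquad w\cdot\hat x=W-o(n).
\]
So it suffices to show that $(c,l)$ is robust.

Let $\alpha_v$, $v\in V$, be independent random variables of mean $1$ with values in $[0,b]$, where $b$ is fixed. Put $\alpha_f=\prod_{v\in L_f}\alpha_v$ and $z_f=\alpha_f\hat x_f$. Given $\alpha$, let $U\sim\tau\alpha$. Then
\[
\E[y_f(U)\mid\alpha]=\alpha_f\,\E[g_f(U)\mid\alpha],\qquad\text{where } g_f(U)=\tau^{|L_f|}y_f(U\cup L_f).
\]
The function $g_f$ has mean $\hat x_f$ and values in $[0,Kx_e]$. By Lemma \ref{noise},
\begin{equation}\label{near}
\E\,\big\|z-\E[y\mid\alpha]\big\|_1\le b^kK\sqrt{\tau b}\cdot k|x|=o(n),
\end{equation}
and $\E[y\mid\alpha]\in P(M)$.

The sum $c(z)_v$ has mean $c_v$. Two of its terms are independent unless their edges share a vertex other than $v$. Its variance is thus at most $b^{2k}\sum_ux[u,v]^2\le b^{2k}k\delta$. The same bound holds if the terms are multiplied by the weights $w_f$. Likewise, $l(z)_v$ is $\alpha_v$ times a sum with mean $l_v$ and variance $o(1)$. Together with \eqref{near}, these estimates give
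\[
\E\,d\big(c,(\alpha_vl_v)_{v\in V}\big)=o(n).
\]

Finally, fix $\theta,\eta\in(0,1)$ and let $U'\sim\theta l$. Take $\alpha_v=\one_{U'}(v)/(\theta l_v)$ if $l_v\ge\eta$, and $\alpha_v=1$ otherwise. We obtain $D_\theta(c,l)\le2\eta n+o(n)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Separating centres from leaves}

So far a vertex may serve partly as a centre and partly as a leaf. To separate the roles we use a Brownian walk in a polytope, as in Lovett and Meka \cite{lm}. There is one walk for each possible set of leaves, and all are driven by the same Brownian motion. This keeps their average away from its starting point.

Put $s(c)=\sum_vc_v(1-c_v)$.

\begin{lemma}\label{energy}
If $(c,1-c)$ is robust, then there is a robust pair $(c',1-c')$ with
\[
s(c')\le s(c)-\frac{s(c)^2}{9n}+o(n).
\]
\end{lemma}

\begin{proof}
Put $l=1-c$. Choose $\tau\to0$ with $D_\tau(c,l)=o(n)$, and let $U\sim\tau l$. Let $y_0=y_0(U)$ be given by Observation \ref{basic}(c) for the pair $(c,\one_U/\tau)$. Consider the polytope
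\[
Q=\{y\in P(M):\ c(y)\le1,\ l(y)=l(y_0),\ w\cdot y=w\cdot y_0\}.
\]
For $y\in Q$, let $Z_y$ be the space of directions of the smallest face of $Q$ containing $y$. We claim that
\begin{equation}\label{dim}
\dim c(Z_y)\ge2s(c(y))-|U|-1 .
\end{equation}

Take $F_1,\dots,F_q$ from (M3), and let $F_0$ be the rest of the support of $y$. Form a bipartite multigraph in which each pointed edge in the support joins its centre to the set $F_i$ containing it. Call $v$ \emph{fractional} if $0<c(y)_v<1$. There are at least $4s(c(y))$ fractional vertices.

Alternating signs along a path between fractional vertices $u,v$ give a vector $z$ with $c(z)=\one_u-\one_v$. A path from a fractional vertex $u$ to $F_0$ gives one with $c(z)=\one_u$. These vectors preserve the tight constraints of $P(M)$ and the tight constraints $c(y)_v\le1$. In a component not containing $F_0$, the numbers $c(y)_v$ have an integer sum, so the component cannot have exactly one fractional vertex. The vectors $c(z)$ therefore span a space of dimension at least $2s(c(y))$. All leaves of the support lie in $U$, so $l(z)=0$ and $w\cdot z=0$ impose at most $|U|+1$ further equations. This proves \eqref{dim}.

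Let $\beta_t$, $0\le t\le1$, be a standard Brownian motion in $\R^V$, independent of $U$. We define a continuous martingale $y_t\in Q$ starting at $y_0$. On the current face, with direction space $Z$, let $\Pi$ be the orthogonal projection onto $c(Z)$. Let $R:c(Z)\to Z$ be a linear right inverse of $c$. Move by $dy_t=R\Pi\,d\beta_t$ until the boundary of the face is reached, and then continue in the smaller face. The face changes finitely many times. Writing $c_t=c(y_t)$, we have $dc_t=\Pi_t\,d\beta_t$ for orthogonal projections $\Pi_t$.

Put $N=\int_0^1\E\rank\Pi_t\,dt$. Then $\E\|c_t-c_0\|_2^2\le N$ and $\E\|c_0-c\|_1=o(n)$. Hence $\E s(c_t)\ge s(c)-N-o(n)$. Since $\E|U|=o(n)$, inequality \eqref{dim} gives $N\ge2(s(c)-N)-o(n)$, that is,
\[
N\ge\tfrac23s(c)-o(n).
\]

Now average over $U$. Put $\bar c=\E[c_1\mid\beta]$ and $\mu=\E c_0=\E\bar c$, so that $\|\mu-c\|_1=o(n)$. We have
\[
\E\,\beta_1\cdot(\bar c-\mu)=\E\,\beta_1\cdot(c_1-c_0)=N,
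\]
and so, by the Cauchy--Schwarz inequality,
\begin{equation}\label{moved}
\E\|\bar c-\mu\|_2^2\ge N^2/n .
\end{equation}

We next show that both $(\bar c,l)$ and $(c,1-\bar c)$ are robust on average.

For the first pair, fix $\sigma$ and let $U^+\sim\sigma l$ be independent of $\beta$. Generate $U$ by keeping each vertex of $U^+$ with probability $\tau/\sigma$, and put $\bar y=\E[y_1\mid U^+,\beta]\in P(M)$. The walk preserves $l(y)$ and $w\cdot y$. So by Jensen's inequality, $\|l(\bar y)-\one_{U^+}/\sigma\|_1$ and $\max(W-w\cdot\bar y,0)$ have expectation $o(n)$. Lemma \ref{noise}, applied for each $\beta$, gives $\E(c(\bar y)_v-\bar c_v)^2\le\tau/\sigma$ for all $v$. Thus $\E D_\sigma(\bar c,l)=o(n)$.

For the second pair, the martingale $a\cdot c_t$ has quadratic variation at most $\|a\|_2^2$. By Jensen's inequality,
\[
\E\exp\big(a\cdot(\bar c-\mu)\big)\le\E\exp\big(a\cdot(c_1-c_0)\big)\le\exp\big(\|a\|_2^2/2\big).
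\]
So $1-\bar c$ is concentrated. The pair $(c,1-\mu)$ is robust by Observation \ref{basic}(a), and Lemma \ref{transfer} applies.

The midpoint of the two pairs is $(c',1-c')$, where $c'=(c+\bar c)/2$. By Observation \ref{basic}(b), it is robust on average. By \eqref{moved},
\[
\E s(c')=s(c)-\tfrac14\E\|\bar c-\mu\|_2^2+o(n)\le s(c)-\frac{s(c)^2}{9n}+o(n).
\]
Since $0\le s(c')\le n$, we can choose an outcome that is robust and satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{roles}]
Start with Proposition \ref{orient} and apply Lemma \ref{energy} $j$ times. This gives a robust pair with $s(c)\le\eta_jn+o(n)$, where $\eta_0=\frac14$ and $\eta_{j+1}=\eta_j-\eta_j^2/9$. The numbers $\eta_j$ tend to $0$. Letting $j$ grow slowly along the sequence, we obtain a robust pair $(c,1-c)$ with $s(c)=o(n)$. Put $C=\{v:c_v\ge\frac12\}$. Then $\|c-\one_C\|_1\le2s(c)$, and Observation \ref{basic}(a) completes the proof.
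\end{proof}

\subsection{Building the matching}

We may assume that $C\ne\emptyset$, since otherwise robustness forces $W=o(n)$. Call a set of pointed edges \emph{admissible} if it is independent and its centres are distinct vertices of $C$.

The next lemma moves an admissible set towards a fractional solution by small exchanges. It combines a random alternating walk, as in \cite{gkk}, with the standard decomposition of exchange cycles used in \cite{cvz,lsv}. Each step of the walk draws on a different fractional solution. This will keep the leaves of the new edges apart.

\begin{lemma}\label{exchange}
Let $T$ be admissible, and let $y_1,\dots,y_m\in P(M)$ satisfy $c(y_i)\le\one_C$. There is a finite family of \emph{moves} $(X,Y)$, with nonnegative \emph{rates} summing to at most $2n$, such that:
\begin{itemize}
\item[(a)] $Y\subseteq T$, $|Y|\le m+1$, and $(T\setminus Y)\cup X$ is admissible, the union being disjoint;
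\item[(b)] $X$ is obtained by choosing at most one edge from the support of each $y_i$;
\item[(c)] the moves with $f\in X$ have total rate $\frac1m\sum_i(y_i)_f$, for each pointed edge $f$;
\item[(d)] the moves with $f\in Y$ have total rate $1+\frac1m$, for each $f\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
By taking parallel copies, assume that $T$ and the supports of the $y_i$ are pairwise disjoint. For $u\in C$ and $0\le i\le m+1$ add a coloop $h_{i,u}$ with centre $u$. Then truncate the matroid to rank $|C|$.

Adding the elements $h_{0,u}$ at the unused centres extends $T$ to a base $B=\{b_u:u\in C\}$, where $b_u$ has centre $u$. Extend $y_i$ by giving $h_{i,u}$ the weight $1-c(y_i)_u$. By (M1), $y_i$ is now a convex combination of bases. Write $f\to u$ if $B-b_u+f$ is a base. By (M4) there are numbers $p_i(f,u)\ge0$, positive only if $f\to u$, with
\[
\sum_up_i(f,u)=(y_i)_f,\qquad\sum_fp_i(f,u)=1 .
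\]

Choose $u_0\in C$ uniformly. For $i=1,\dots,m$, choose a pair $(f_i,u_i)$ with probability $p_i(f_i,u_i)$ among the pairs in which $f_i$ has centre $u_{i-1}$. These probabilities sum to $1$, since the extended $y_i$ has weight $1$ at each centre. By induction each $u_i$ is uniform, and $\Prob(f_i=f)=(y_i)_f/|C|$. Finally put $f_{m+1}=h_{m+1,u_m}$, and note that $f_{m+1}\to u_0$.

Regard $f\to u$ as an arc, labelled $f$, from the centre of $f$ to $u$. We have built a closed walk, and we decompose it into directed cycles. For a set $X$ of labels with distinct centres, let $Y(X)$ be the set of elements of $B$ with the same centres. Call $X$ \emph{valid} if $(B\setminus Y(X))\cup X$ is a base. We claim that if $X$ is the label set of a cycle, then $\one_X$ is a nonnegative combination of indicators of nonempty valid subsets of $X$.

We use induction on $|X|$. The cycle gives a bijection from $X$ to $Y(X)$ as in (M5). If it is the only one, then $X$ is valid. Otherwise a second bijection covers the same centres by disjoint cycles with labels in $X$. If it has several cycles, we apply induction to them. If it has one, then one of its arcs, together with a segment of the first cycle, forms a shorter cycle. Remove this from the multiset union of the two cycles. What remains is Eulerian and has fewer than $2|X|$ arcs, so it splits into cycles of which at most one has length $|X|$. Thus $\one_X$ or $2\cdot\one_X$ is a sum of indicators of label sets of shorter cycles. The claim follows.

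So for each walk, $\one_{\{f_1,\dots,f_{m+1}\}}$ is a nonnegative combination of indicators of valid subsets. Give each valid $X$ a rate equal to $|C|/m$ times its expected coefficient. Then (c) holds. The elements with any given centre are added at total rate $(m+1)/m$. This gives (d), and bounds the total rate by $2n$. The moves are the pairs $(X,Y(X))$ with the auxiliary elements deleted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dynamics}]
Fix $m$. Partition $L$ uniformly at random into $L_1,\dots,L_m$. Each vector $m\one_{L_i}$ is concentrated with mean $\one_L$. By Lemma \ref{transfer} we may choose the partition so that all the pairs $(\one_C,m\one_{L_i})$ are robust. Put $\kappa=1+\frac1m$ and
\[
p(t)=\frac{1+me^{-\kappa t}}{m+1},\qquad\text{so that}\quad p(0)=1,\quad p'=\kappa(1-p)-1 .
\]

We run a Markov jump process on pairs $(T,Z)$ for $0\le t\le m$. Here $T$ is an independent matching of pointed edges, with centres in $C$ and leaves in $L$. Let $F$ be the set of vertices of $L$ not covered by $T$. The set $Z\subseteq L$ is an idealized copy of $F$. Initially $T=\emptyset$ and $Z=L$.

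At time $t$, apply Observation \ref{basic}(c) to each pair $(\one_C,\frac mp\one_{F\cap L_i})$. This gives vectors $y_1,\dots,y_m$, which we choose measurably in $t$. Their average $y$ satisfies $l(y)\le\one_F/p$. Put
\[
\rho=\|\one_F/p-l(y)\|_1+\max(W-w\cdot y,0),\qquad \bar d=\frac1m\sum_id\Big(\one_C,\frac mp\one_{Z\cap L_i}\Big).
\]
Since $d$ is $1$-Lipschitz and $p\ge1/(m+1)$,
\begin{equation}\label{rho}
\rho\le(k+2)\big(\bar d+(m+1)|F\triangle Z|\big).
\end{equation}

Let $T$ change by the moves of Lemma \ref{exchange}, at their rates. The edges added by a move have their leaves in $F$, and in different sets $L_i$. So $T$ remains an independent matching. Each vertex of $L\setminus F$ enters $F$ at rate $\kappa$, and each $v\in F$ leaves $F$ at rate $l(y)_v$.

A move changes $Z$ as it changes $F$ at the vertices outside $F\triangle Z$, and does not change $Z$ elsewhere. In addition, $Z$ alone changes one vertex at a time, as follows:
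\begin{itemize}
\item[(i)] each $v\in F\cap Z$ leaves $Z$ at rate $1/p-l(y)_v$;
\item[(ii)] each $v\in Z\setminus F$ leaves $Z$ at rate $1/p$;
\item[(iii)] each $v\in F\setminus Z$ enters $Z$ at rate $\kappa$.
\end{itemize}
Thus in every state, each vertex of $Z$ leaves $Z$ at total rate exactly $1/p$, and each vertex of $L\setminus Z$ enters it at total rate exactly $\kappa$.

Let $\|a\|_\infty\le1$, and put $A_t=a\cdot(\one_Z-p\one_L)$. By these rates and the equation for $p$, the drift of $A_t$ is $-(\kappa+1/p)A_t$. So
\[
A_t\exp\int_0^t\big(\kappa+1/p(s)\big)\,ds
\]
is a martingale starting at $0$. Its jumps have size $O(\|a\|_\infty)$ and occur at total rate $O(n)$, with constants depending only on $k$ and $m$. A compensated jump process with jumps at most $J$ and rate at most $R$ has exponential moment at most $\exp(tR(e^J-1-J))$ at time $t$. Applying this to constant multiples of our martingale shows that, at each fixed time, $\frac mp\one_{Z\cap L_i}$ is concentrated with mean $m\one_{L_i}$.

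By Lemma \ref{transfer}, $\E\bar d=o(n)$ at each fixed time. As $\bar d=O(n)$, dominated convergence gives $\int_0^m\E\bar d\,dt=o(n)$. The set $F\triangle Z$ gains vertices only through (i), at total rate at most $\rho$. By \eqref{rho} and Gr\"onwall's inequality, $\E|F\triangle Z|=o(n)$ throughout. Hence
\[
\int_0^m\E\rho\,dt=o(n).
\]

Finally, parts (c) and (d) of Lemma \ref{exchange} give
\[
\frac{d}{dt}\E w(T)=\E\,w\cdot y-\kappa\,\E w(T)\ge W-\E\rho-\kappa\,\E w(T).
\]
At time $m$ we therefore have
\[
\E w(T)\ge\frac{m}{m+1}\big(1-e^{-m-1}\big)W-o(n).
\]
Since $m$ is arbitrary and $W\le n$, the proposition follows. This completes the proof of Theorem \ref{normal}, and with it the proofs of Theorems \ref{main} and \ref{matroidstein}.
\end{proof}

\end{document}
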